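\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\II}{{I\!I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Completeness of the Laplace and Darboux transformations]
{Completeness of the Laplace and Darboux transformations\\
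of the self-adjoint schemes\\ on the triangular and the honeycomb lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear transformations of arbitrary order, local or not, between self-adjoint
7-point schemes over a difference field are studied. Such a transformation is
shown to be a composition of Darboux transformations, Laplace transformations,
shifts and gauge transformations if and only if it preserves the Green
function up to local terms and a constant factor. For a generic potential this
condition always holds, so the known transformations generate all others.
The factorization criterion is proved also for the honeycomb and the square
lattices.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The factorization problem for self-adjoint schemes}
The subject of this paper is the self-adjoint 7-point scheme on the triangular
lattice
\begin{equation}\label{eq:7p}
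a\psi_I+a_{-I}\psi_{-I}+b\psi_\II+b_{-\II}\psi_{-\II}
+s_I\psi_{I,-\II}+s_\II\psi_{-I,\II}=F\psi,\qquad a,b,s\neq0,
\end{equation}
together with its companion on the honeycomb lattice. Subscripts denote
shifts.

Besides shifts and changes of gauge, two kinds of transformations are known to
preserve the form \eqref{eq:7p}. The Laplace transformations of Novikov
\cite{Nov,NovDyn} are local and have no parameters. The Darboux transformation
of \cite{NSD} depends on a particular solution and requires a summation.
Doliwa, Nieszporski and Santini \cite{DNS} derived both from the discrete
Moutard system on $\ZZ^3$ \cite{NimmoSchief}, and found in the same way a
Darboux transformation of the honeycomb scheme. The square lattice is treated
in \cite{NSD,DGNS}, the subject is reviewed in \cite{DN}, and the relation
between Laplace and star-triangle transformations is studied further in
\cite{GrinNov}. These works construct transformations. We ask whether there
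are any others.

For hyperbolic equations the question goes back to Darboux. Shemyakova
\cite{Shem} proved that every differential substitution between operators
$\partial_x\partial_y+a\partial_x+b\partial_y+c$ factors into Wronskian and
Laplace transformations, provided that the Laplace sequence is long enough.
Smirnov \cite{Smirnov} proved the analogous theorem for the semi-discrete and
the 4-point hyperbolic schemes. First order substitutions for general
differential operators are classified in \cite{HobShem}. These theorems concern
local substitutions and impose no reduction on the intermediate operators. In
our problem even the basic Darboux step is nonlocal, and every intermediate
scheme has to be self-adjoint. We know of no earlier completeness theorem for
the self-adjoint schemes.

\subsection{Main ideas and results}
By a \emph{transformation} we mean any system of linear difference relations
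between the unknowns $\psi$ and $\psi'$ of two schemes which puts no additional
condition on either of them, and which determines each from the other up to
finitely many constants. The least number of constants needed to find $\psi'$
is the \emph{rank}. The order of the relations is arbitrary. A transformation
is \emph{canonical} if it preserves the Green function up to local terms and a
constant factor. Precise definitions are given in Section~\ref{sec:Green}. The
coefficients belong to a difference field of characteristic zero, in analogy
with the differential field of \cite{Shem}. We prove the following.
\begin{enumerate}
\item A transformation between two schemes \eqref{eq:7p} is a composition of
Darboux transformations, Laplace transformations, shifts and gauge
transformations if and only if it is canonical (Theorem~\ref{th:main}).
Nothing is assumed about the Laplace sequence. If that sequence does not
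terminate, the least number of Darboux factors equals the rank.
\item If the potential $F$ is generic, with $a,b,s$ arbitrary, then every
transformation is canonical (Theorem~\ref{th:generic}). Hence the
transformations of \cite{DNS} generate all transformations of such a scheme.
In particular, up to shift and gauge, its only local substitutions are the
powers of the Laplace transformation (Corollary~\ref{cor:local}).
\item The factorization criterion holds also on the honeycomb and the square
lattices (Corollary~\ref{cor:hc} and Theorem~\ref{th:square}). The generic
5-point scheme has no Laplace transformation of any order
(Corollary~\ref{cor:square}).
\end{enumerate}

We regard a scheme as a module over the ring of difference operators and
neglect modules of finite dimension, as is done in the factorization theory of
linear systems \cite{Tsarev}. The Green function gives a pairing on this
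module, modelled on the Blanchfield pairing of knot theory \cite{Blanchfield}.
A Darboux transformation replaces the module by another one which shares with
it a submodule of codimension one. This allows an induction on the rank,
similar to Kneser's method of neighbouring lattices \cite{Kneser}. A
transformation of rank zero is then determined, up to gauge, by six integers
attached to the sides of the hexagonal stencil.

Section~\ref{sec:tr} introduces the pairing and shows that the known
transformations are canonical. Section~\ref{sec:Laplace} treats rank zero, and
Section~\ref{sec:Darboux} arbitrary rank. Generic potentials are the subject of
Section~\ref{sec:generic}. We first fix the notation.

\subsection{Difference operators and their modules}
Let $\FF$ be a field of characteristic zero on which $\ZZ^2$ acts by
automorphisms $f\mapsto f_n$, called shifts. Rational or meromorphic functions
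of two variables are examples. We put $I=(1,0)$ and $\II=(0,1)$. A
\emph{constant} is an element fixed by all shifts. An \emph{extension} of $\FF$
is a larger field with an action that extends the given one. Dimensions are
taken over $\FF$.

Let $D$ be the ring of finite sums $A=\sum_n A^{(n)}T^n$, where $A^{(n)}\in\FF$
and $T^nf=f_nT^n$. We write $T_I,T_\II$ for the basic translations, and
$A[f]=\sum_nA^{(n)}f_n$ for the result of applying $A$ to $f\in\FF$. The ring
$D$ is a Noetherian domain, so it has a skew field of fractions $\cK$, which is
an injective $D$-module \cite{McR}. The formal adjoint $(fT^n)^*=T^{-n}f$
extends to $\cK$. For matrices it includes transposition.

A \emph{scheme} is a square matrix $L=L^*$ over $D$ which is invertible over
$\cK$. The \emph{7-point scheme} \eqref{eq:7p} is
\begin{equation}\label{eq:L}
L=aT_I+T_I^{-1}a+bT_\II+T_\II^{-1}b+T_IsT_\II^{-1}+T_\II sT_I^{-1}-F .
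\end{equation}
The \emph{module} $M$ of a scheme $L$ is the left $D$-module generated by a
column $\psi$ subject to $L\psi=0$. Its elements are the linear expressions
$m=A\psi$, taken modulo the equation. The module of $L'$ is denoted by $M'$ and
its generator by $\psi'$. A submodule is \emph{cofinite} if it has finite
codimension.

A solution $\theta$ of $L$ is the same thing as a homomorphism $M\to\FF$,
namely $m\mapsto m[\theta]=A[\theta]$. Solutions can always be adjoined.
For any module $W$, the fraction field of the symmetric algebra of $W$ over
$\FF$ is an extension of $\FF$. We call the inclusion of $W$ in this field the
\emph{generic solution} of $W$. It vanishes on no nonzero element of $W$.

\section{Transformations of the triangular and honeycomb schemes}
\label{sec:tr}
\subsection{The Green pairing}\label{sec:Green}
Put $E=\cK/D$. The \emph{Green pairing} on $M$ is
\begin{equation}
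\la A\psi,B\psi\ra=AL^{-1}B^*\in E .
\end{equation}
It is well defined, and it satisfies $\la Xx,Yy\ra=X\la x,y\ra Y^*$ for
$X,Y\in D$, and $\la y,x\ra=\la x,y\ra^*$. For two columns $x,y$ we write
$\la x,y\ra$ for the matrix of the pairings of their entries.

\begin{Def}
A \emph{transformation} from $L$ to $L'$ is an isomorphism $\Phi:N\to N'$
between cofinite submodules $N\subset M$ and $N'\subset M'$. Two isomorphisms
which agree on a cofinite submodule define the same transformation. The
\emph{rank} is the least possible codimension of $N'$. The transformation is
an \emph{invertible substitution} if one can take $N=M$ and $N'=M'$. It is
\emph{canonical} if $\la\Phi x,\Phi y\ra'=c\la x,y\ra$ on $N$ for a nonzero
constant $c$.
\end{Def}

The difference relations between $\psi$ and $\psi'$ are $x=\Phi x$, where $x$
runs through generators of $N$. Transformations can be composed and inverted.
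The rank of a composition is at most the sum of the ranks.

\begin{Lem}\label{lem:ext}
If $C$ is a module of finite dimension $r$, then $\Hom_D(C,E)=0$, and
$\Ext^1_D(C,E)$ has dimension $r$ with respect to right multiplication by
$\FF$.
\end{Lem}
\begin{proof}
Since $\cK$ is injective and $\Hom_D(C,\cK)=0$, we have
$\Ext^i_D(C,E)=\Ext^{i+1}_D(C,D)$ for $i\ge0$. Tensoring $C$ with the Koszul
resolution of the trivial $\ZZ^2$-module $\ZZ$ gives a free resolution of $C$.
Therefore $\Ext^i_D(C,D)=H^i(\ZZ^2,\Hom_\FF(C,D))$. The group permutes freely
the $r$-dimensional summands $\Hom_\FF(C,\FF T^n)$, and commutes with right
multiplication by $\FF$. So $\Hom_\FF(C,D)$ is free of rank $r$ over a
commutative ring $\FF[z_1^{\pm1},z_2^{\pm1}]$. The cohomology is that of the
Koszul complex of $z_1-1,z_2-1$. It vanishes in degree $1$ and has dimension
$r$ in degree $2$.
\end{proof}

Applying the lemma to each argument, we see that a pairing which vanishes on a
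cofinite submodule vanishes identically. Thus the property of being canonical
does not depend on the choice of $N$.

For a cofinite $N\subset M$, let $N^\dagger$ be the left module of additive
maps $f:N\to E$ such that $f(Xx)=f(x)X^*$. The values on generators of $N$
embed $N^\dagger$ in a power of $E$. Hence $N^\dagger$ has no nonzero submodule
of finite dimension. Each $f\in M^\dagger$ is $\la m,\cdot\,\ra$ for a unique
$m\in M$. Indeed, the row $f(\psi)$ lifts to a row $q$ over $\cK$ such that
$qL$ has entries in $D$, and $m=(qL)\psi$. Lemma~\ref{lem:ext} for $C=M/N$ and
the long exact sequence now show that $m\mapsto\la m,\cdot\,\ra$ is an
embedding
\begin{equation}\label{eq:index}
M\subset N^\dagger,\qquad\text{with}\qquad \dim N^\dagger/M\le\dim M/N .
\end{equation}

Let $\Phi$ be canonical. Multiply $L'$ by a constant to make $c=1$, and
identify $N$ with $N'$. Then both $M$ and $M'$ are submodules of $N^\dagger$.

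\begin{Lem}\label{lem:max}
The largest domain of a canonical transformation is $M\cap M'$. For this
choice of $N$,
\begin{equation}\label{eq:max}
N=M\cap M',\qquad N^\dagger=M+M',\qquad
\dim M/N=\dim M'/N=\operatorname{rank}\Phi .
\end{equation}
\end{Lem}
\begin{proof}
Let $\Phi_1$ be another representative, with domain $N_1$. The map
$x\mapsto x-\Phi_1x$ from $N_1$ to $N^\dagger$ has an image of finite
dimension, so it is zero. Hence $N_1\subset M\cap M'$. For $N=M\cap M'$ we have
\[
\dim M'/N=\dim(M+M')/M\le\dim N^\dagger/M\le\dim M/N ,
\]
and by symmetry equality holds throughout.
\end{proof}

In particular, a canonical transformation has the same rank as its inverse,
and it has rank zero exactly when it is an invertible substitution.

If $\FF'$ is an extension, then $\FF'\otimes_\FF E$ embeds in the analogue of
$E$ over $\FF'$, as one sees by taking a common right denominator. It follows
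that a transformation is canonical over $\FF'$ if and only if it is canonical
over $\FF$, and that the intersection $M\cap M'$ commutes with extension. So we
may extend the field without changing the rank of a canonical transformation.

\subsection{The honeycomb scheme and the Laplace transformations}
The simplest canonical transformations are the \emph{shifts and gauge
transformations}
\[
\psi'=G\psi,\qquad L'=c\,(G^*)^{-1}LG^{-1},\qquad G=gT^n,
\]
with $g\ne0$ in $\FF$ and a constant $c\ne0$. For a matrix scheme we allow a
diagonal matrix $g$.

A \emph{honeycomb scheme} is a matrix
\begin{equation}\label{eq:H}
H=\begin{pmatrix}w&Q^*\\ Q&\bar w\end{pmatrix},\qquad w,\bar w\in\FF,
\end{equation}
where $Q$ has support $\{0,I,\II\}$. If $\bar w\neq0$, the \emph{elimination}
of the second unknown gives the 7-point scheme $w-Q^*\bar w^{-1}Q$, with the
same module. The inverse of this operator is the first diagonal entry of
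$H^{-1}$, so elimination is canonical. If $w\ne0$, one can likewise eliminate
the first unknown.

Conversely, the operator \eqref{eq:L} can be written as
$L=Q_\pm^*v_\pm Q_\pm+w_\pm$ with $w_\pm\in\FF$ (compare \cite{Nov}), where
\begin{align*}
Q_+&=1+\frac{s_{I,\II}}{b}T_I+\frac{s_{I,\II}}{a}T_\II, &
v_+&=\frac{ab}{s_{I,\II}},\\
Q_-&=1+\frac{s}{b_{-\II}}T_I^{-1}+\frac{s}{a_{-I}}T_\II^{-1}, &
v_-&=\frac{a_{-I}b_{-\II}}{s}.
\end{align*}
Thus $\psi$ and $\psi'=v_\pm Q_\pm\psi$ satisfy a honeycomb scheme. If
$w_\pm\neq0$, the elimination of $\psi$ gives the \emph{Laplace transformation}
\begin{equation}
\cL^\pm:\qquad \psi'=v_\pm Q_\pm\psi,\qquad
L'=-v_\pm^{-1}-Q_\pm w_\pm^{-1}Q_\pm^* .
\end{equation}
These are canonical invertible substitutions, inverse to each other. The
Laplace sequence of $L$ \emph{does not terminate} if $(\cL^+)^k$ is defined on
$L$ for all $k\in\ZZ$.

\subsection{The duality and the Darboux transformations}
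Let $\theta\ne0$ be a solution of \eqref{eq:7p}. Then
$\theta L\theta=-\partial^*\kappa\partial$, where
\[
\partial=(T_I-1,\;T_\II-1,\;T_\II^{-1}-T_I^{-1})^{t},\qquad
\kappa=\operatorname{diag}(a\theta\theta_I,\;b\theta\theta_\II,\;
s\theta_{-I}\theta_{-\II}).
\]
So $\psi/\theta$ is harmonic on the triangular network with conductances
$\kappa$. Its conjugate function (see \cite{Mercat,DNS}) is the pair
$(\phi,\bar\phi)$ defined on the two classes of triangles by
\begin{equation}\label{eq:CR}
\begin{aligned}
\phi_{I,\II}-\bar\phi_I&=a(\theta\psi_I-\theta_I\psi),\\
\bar\phi_\II-\phi_{I,\II}&=b(\theta\psi_\II-\theta_\II\psi),\\
\bar\phi-\phi&=s(\theta_{-I}\psi_{-\II}-\theta_{-\II}\psi_{-I}).
\end{aligned}
\end{equation}
We write this as
$\tilde\partial(\phi,\bar\phi)^t=\kappa\partial\theta^{-1}\psi$, with a
$3\times2$ matrix $\tilde\partial$. Put $M_\theta=\{m\in M: m[\theta]=0\}$.

\begin{Prop}\label{prop:conj}
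Equations \eqref{eq:CR} define a canonical transformation $\cC_\theta$, with
$c=-1$, from $L$ to the honeycomb scheme
$H=-\tilde\partial^*\kappa^{-1}\tilde\partial$. It maps $M_\theta$ onto a
submodule of codimension one which does not contain $\phi$.
\end{Prop}
\begin{proof}
The complexes of columns
\[
0\to D\xrightarrow{\ \partial\ }D^3\xrightarrow{\ \tilde\partial^*}D^2,\qquad
0\to D^2\xrightarrow{\ \tilde\partial\ }D^3\xrightarrow{\ \partial^*}D
\]
are the complexes of finitely supported cochains of the two dual tilings of the
plane. Hence they are exact, and so are their adjoints. It follows that the
column $e=\partial\theta^{-1}\psi$, whose entries generate $M_\theta$, has the
defining relations $\tilde\partial^*e=0$ and $\partial^*\kappa e=0$. The column
$\tilde e=\tilde\partial(\phi,\bar\phi)^t$ has the defining relations
$\partial^*\tilde e=0$ and $\tilde\partial^*\kappa^{-1}\tilde e=0$. Its entries
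generate the kernel of the solution $\phi=\bar\phi=1$. So $\tilde e=\kappa e$
defines an isomorphism of these two submodules.

Since $\partial^*\kappa\partial\neq0$, the space $\cK^3$ is the direct sum of
the images of $\partial$ and $\kappa^{-1}\tilde\partial$. The two projections
add up to the identity, which gives
\[
\kappa\partial(\partial^*\kappa\partial)^{-1}\partial^*\kappa+
\tilde\partial(\tilde\partial^*\kappa^{-1}\tilde\partial)^{-1}\tilde\partial^*
=\kappa .
\]
Modulo $D$ this says that the Green pairings of $\kappa e$ and of $\tilde e$
are opposite.
\end{proof}

We call $\cC_\theta$ the \emph{conjugation}. Up to shifts and nonzero factors,
the diagonal entries of $H$ are $Q_+[\theta]$ and $Q_-[\theta]$. If
$Q_-[\theta]\neq0$, conjugation followed by the elimination of $\bar\phi$ is
the \emph{Darboux transformation} $\cD^-_\theta:\psi\mapsto\phi$ of
\cite{NSD} and \cite[Section 4.1]{DNS}. If $Q_+[\theta]\ne0$, the elimination
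of $\phi$ gives its mirror image $\cD^+_\theta$. We need two simple facts.
\begin{enumerate}
\item[(a)] If $w_\pm\neq0$, then $\cD_\theta^\pm$ is defined for every
solution $\theta\ne0$, because $Q_\pm[\theta]=0$ implies $w_\pm\theta=0$.
\item[(b)] If both $\cD^\pm_\theta$ are defined, then the scheme
$\cD^-_\theta L$ has $w_+\ne0$, and its Laplace transform is
$\cD^+_\theta L$ up to gauge. Indeed, both come from $H$ by elimination.
\end{enumerate}
Shifts, gauge transformations, $\cL^\pm$ and $\cD^\pm_\theta$ will be called
\emph{elementary}. All of them are canonical. The following lemma expresses the
foliation of $\ZZ^3$ by triangular lattices used in \cite{DNS}.

\begin{Lem}\label{lem:nonterm}
If the Laplace sequence of $L$ does not terminate, neither does that of
$\cD^-_\theta L$.
\end{Lem}
\begin{proof}
Let $L^{(k)}$ be the members of the sequence and $\theta^{(k)}\ne0$ the images
of $\theta$. In the gauge given by $(\theta^{(k)},\theta^{(k+1)})$, the
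honeycomb scheme joining $L^{(k)}$ to $L^{(k+1)}$ is the Laplacian of a
network. Elimination turns a star with conductances $\gamma_i$ into a triangle
with conductances
$\Gamma_i=\gamma_1\gamma_2\gamma_3/(\gamma_i(\gamma_1+\gamma_2+\gamma_3))$.
Conjugation replaces this triangle by a star with conductances $1/\Gamma_i$.
The elimination of its centre gives a triangle with conductances
$1/\gamma_i$. Hence, up to shifts, both $\cD^+_{\theta^{(k)}}L^{(k)}$ and
$\cD^-_{\theta^{(k+1)}}L^{(k+1)}$ equal the Laplacian of the dual network. By
(a) and (b), the schemes $\cD^-_{\theta^{(k)}}L^{(k)}$, $k\in\ZZ$, form a
Laplace sequence up to shift and gauge.
\end{proof}

\section{Completeness of the Laplace transformations}\label{sec:Laplace}
In this section $L$ and $L'$ are 7-point schemes. The sides of the hexagonal
stencil lie, in cyclic order, on the lines $\lambda_j(n)=1$, where $j$ is taken
modulo $6$ and
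\[
\lambda_1=n_1+n_2,\qquad\lambda_2=n_2,\qquad\lambda_3=-n_1,\qquad
\lambda_{j+3}=-\lambda_j .
\]
Note that $\lambda_{j\pm2}=\lambda_{j\pm1}-\lambda_j$ and
$\lambda_1+\lambda_3+\lambda_5=0$.

Let $\deg_jA$ be the maximum of $\lambda_j$ on the support of $A$, and let
$\sigma_j(A)$ be the sum of the terms at which it is attained. Under
multiplication degrees add and the $\sigma_j$ multiply, so $\deg_j$ extends to
$\cK$. We have $\deg_jA^*=\deg_{j+3}A$. The operator $\sigma_j(L)$ has exactly
two terms, at adjacent lattice points of the line $\lambda_j=1$. Define the
\emph{orders} of $m\in M$ by
\[
\ord_jm=\inf\{\deg_jA:\ m=A\psi\}\in\ZZ\cup\{-\infty\}.
\]
The orders of an element of $E$ are defined in the same way from its
representatives in $\cK$.

\begin{Lem}\label{lem:ord}
\emph{(i)} For $A\neq0$, the inequality $\ord_j(A\psi)<\deg_jA$ holds if and
only if $\sigma_j(A)=X\sigma_j(L)$ for some $X$ supported on the line
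$\lambda_j=\deg_jA-1$.

\emph{(ii)} We have $\ord_j\psi_n=\lambda_j(n)$. Every element of this order is
a nonzero multiple of $\psi_n$ plus an element of lower order.

\emph{(iii)} For all $x,y\in M$ we have
$\ord_j\la x,y\ra=\ord_jx+\ord_{j+3}y-1$.
\end{Lem}
\begin{proof}
The operator $A-YL$ has lower degree than $A$ exactly when
$\sigma_j(A)=\sigma_j(Y)\sigma_j(L)$, which gives (i). No monomial is a
multiple of $\sigma_j(L)$, and modulo such multiples any two monomials of the
same degree are proportional. This gives (ii).

In (iii) the inequality $\le$ is clear, and it settles the case of an infinite
order. By (ii) it remains to show that the class of $L^{-1}$ has order exactly
$-1$. If $\deg_j(L^{-1}-Z)<-1$ with $Z\in D$, then $\deg_j(1-ZL)<0$. This gives
$\sigma_j(Z)\sigma_j(L)=1$, which is impossible.
\end{proof}

\begin{Lem}\label{lem:peel}
If all six orders of $m$ are at most $1$, and five of them are at most $0$,
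then $m\in\FF\psi$.
\end{Lem}
\begin{proof}
Write $m=A\psi$ with $\sum_i\max(\deg_iA,1)$ as small as possible. Suppose that
the largest of the six degrees is $\deg_jA=h\ge2$, and take $X$ from
Lemma~\ref{lem:ord}(i). Adjacent sides of the hexagon share a vertex, so
\[
\deg_{j\pm1}(XL)=\deg_{j\pm1}(X\sigma_j(L))\le\deg_{j\pm1}A\le h .
\]
Since $X$ lies on the line $\lambda_j=h-1$, it follows that
$\deg_{j\pm2}(XL)\le1$ and $\deg_{j+3}(XL)=2-h$. Therefore $A-XL$ has a smaller
sum than $A$, a contradiction.

Thus $A$ is supported on the stencil. Subtract a multiple of $L$ to remove the
coefficient at one vertex. On each of the five given sides, $A$ is proportional
to $\sigma_j(L)$ by Lemma~\ref{lem:ord}(i), so its two coefficients there
vanish together. These five sides connect all six vertices. Hence $A\in\FF$.
\end{proof}

Now let $\Phi$ be a canonical invertible substitution. Identify $M$ with $M'$
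and put $d_j=\ord_j\psi'$. Lemma~\ref{lem:ord}(iii) for both schemes gives
$\ord'_jx+\ord'_{j+3}y=\ord_jx+\ord_{j+3}y$. Taking $x=y=\psi'$, and then only
$y=\psi'$, we find
\begin{equation}\label{eq:d}
d_j+d_{j+3}=0,\qquad \ord_j'=\ord_j-d_j .
\end{equation}
So the $d_j$ are integers, and they add under composition. We call
$\ell=-(d_1+d_3+d_5)$ the \emph{level} of $\Phi$. The shifts have level zero and
realize all triples $(d_1,d_3,d_5)$ with zero sum.

For odd $j$ the operator $\sigma_j(Q_+^*)$ is a monomial, so $\sigma_j(Q_+)$ is
a left multiple of $\sigma_j(L)$. Hence for $\cL^+$ we have, componentwise,
$(d_1,d_3,d_5)\le(0,-1,-1)$ and $(d_4,d_6,d_2)\le(0,1,1)$. By \eqref{eq:d}
these are equalities. Thus $\cL^+$ has level $2$ and $\cL^-$ has level $-2$.

\begin{Th}\label{th:Laplace}
Every canonical invertible substitution between 7-point schemes has the form
$gT^n\circ(\cL^+)^k$, with unique $k\in\ZZ$, $n\in\ZZ^2$ and $g\in\FF$. In
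particular, the Laplace transformations in this formula are defined.
\end{Th}
\begin{proof}
We first show that $\ell>0$ implies $w_+\ne0$. Otherwise $D/DQ_+$ is a nonzero
quotient of $M$, and the generator $\psi'$ has a nonzero image in it. Represent
this image by an operator $A$ with the least value of
$\deg_1A+\deg_3A+\deg_5A$. This sum is nonnegative, so $\deg_jA>d_j$ for some
odd $j$. As in Lemma~\ref{lem:ord}(i), $\sigma_j(A)=X\sigma_j(Q_+)$. Any two
sides of a triangle share a vertex, so for every odd $i$
\[
\deg_i(XQ_+)=\deg_i(X\sigma_j(Q_+))\le\deg_iA .
\]
Then $A-XQ_+$ has a smaller sum, a contradiction. By the symmetry
$n\mapsto-n$, the inequality $\ell<0$ implies $w_-\neq0$.

We can therefore split off Laplace transformations until $|\ell|\le1$. After a
shift,
\[
(d_1,\dots,d_6)=(-\ell,0,0,\ell,0,0).
\]
Lemma~\ref{lem:peel} gives $\psi'=g\psi$, and so $\ell=0$. Comparing degrees in
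$L'g\in DL$ gives $gL'g=cL$ with $c\in\FF$. Both sides are self-adjoint, so $c$
commutes with $L$ and is a constant. Finally, the level determines $k$, the
numbers $d_j$ then determine $n$, and $\psi'$ determines $g$.
\end{proof}

\begin{Rem}
The proof shows that the level is always even. In the picture of \cite{DNS},
this means that no canonical invertible substitution changes the colour of a
triangular layer of $\ZZ^3$.
\end{Rem}

\section{Completeness of the Darboux transformations}\label{sec:Darboux}
\subsection{The triangular lattice}
Put $\Delta_I=T_I-1$, $\Delta_\II=T_\II-1$, and
\[
\nabla=(\Delta_I,\Delta_\II)^t,\qquad\delta=(-\Delta_\II,\Delta_I),\qquad
\delta\nabla=0 .
\]
The Koszul complex of $\Delta_I,\Delta_\II$ on $D=\bigoplus_nT^n\FF$ gives two
facts. First, a column $Y\in D^2$ with $\delta Y=0$ equals $\nabla X$ for some
$X\in D$. Second, $D=\FF\oplus\delta D^2$, and the projection onto $\FF$ is
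$X\mapsto X^*[1]$.

For a column $\omega\in E^2$ with $\delta\omega=0$, choose a lift
$\tilde\omega\in\cK^2$. Then $\delta\tilde\omega\in D$, and
\[
\res\omega=(\delta\tilde\omega)^*[1]\in\FF
\]
does not depend on the lift. The lift can be chosen so that
$\delta\tilde\omega=\res\omega$. Hence $\res\omega=0$ if and only if
$\omega=\nabla q$ for some $q\in E$. Such a $q$ is unique by
Lemma~\ref{lem:ext}.

Let $j_1,j_2,j_3$ be the right-hand sides of \eqref{eq:CR}. Then
$\nabla\phi=J$, where
\[
J=\bigl(j_3-T_\II^{-1}j_2,\ j_3+T_I^{-1}j_1\bigr)^t=A_\theta\psi\in M_\theta^2,
\qquad \delta A_\theta=-\partial^*\kappa\partial\theta^{-1}=\theta L .
\]
For $x=B\psi$ we have $\delta A_\theta L^{-1}B^*=\theta B^*$, and therefore
\begin{equation}\label{eq:res}
\res\la J,x\ra=x[\theta].
\end{equation}
This identity leads to the induction step.

\begin{Prop}\label{prop:descent}
Let $\Phi$ be a canonical transformation of rank $r>0$ from a 7-point scheme
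$L$, with largest domain $N$. If $\theta\neq0$ is a solution which vanishes on
$N$, then $\Phi\circ\cC_\theta^{-1}$ has rank $r-1$.
\end{Prop}
\begin{proof}
We use the identifications of Lemma~\ref{lem:max}. By \eqref{eq:res}, for each
$x\in N$ there is a unique $f(x)\in E$ with $\la J,x\ra=\nabla f(x)$. By
uniqueness $f\in N^\dagger$, and $J=\nabla f$ in $N^\dagger$. We have
$f\notin M$, since otherwise $\theta=\res\la J,\psi\ra=0$. By \eqref{eq:max} we
can write $f=\chi-m$ with $m\in M$ and $\chi\in M'\setminus N$. Then
\begin{equation}\label{eq:chi}
\nabla\chi=J+\nabla m ,
\end{equation}
and the entries of this column lie in $M\cap M'=N$. Evaluating
\eqref{eq:chi} on $\theta$ shows that $\rho=m[\theta]$ is a constant.

We claim that $\rho=0$. Pair \eqref{eq:chi} with itself. Since $\Phi$ and
$\cC_\theta$ are canonical, the matrices $\la\nabla\chi,\nabla\chi\ra$ and
$\la J,J\ra$ belong to $\nabla E\nabla^*$. So does $\la\nabla m,\nabla m\ra$.
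The two cross terms therefore satisfy
\[
\omega\nabla^*+\nabla\omega^*=\nabla q\nabla^*,\qquad \omega=\la J,m\ra,
\]
for some $q\in E$. By \eqref{eq:res} there is a lift with
$\delta\tilde\omega=\rho$. For any lift $\tilde q$, the matrix
$Z=\tilde\omega\nabla^*+\nabla\tilde\omega^*-\nabla\tilde q\nabla^*$ has
entries in $D$, and
\begin{equation}\label{eq:Z}
\delta Z=\rho\nabla^*,\qquad Z\delta^*=\nabla\rho .
\end{equation}
The matrix
\[
Z_0=\rho\begin{pmatrix}0&T_\II^{-1}\\-T_I^{-1}&0\end{pmatrix}
\qquad\text{satisfies}\qquad
\delta Z_0=\rho\nabla^*,\quad Z_0\delta^*=-\nabla\rho\,T_I^{-1}T_\II^{-1}.
\]
The first equation in \eqref{eq:Z} gives $Z=Z_0+\nabla Y$ for a row $Y$ over
$D$. The second then gives
\[
Y\delta^*=\rho\,(1+T_I^{-1}T_\II^{-1}).
\]
Applying both sides to the function $1$, we get $0=2\rho$. This proves the
claim.

Thus $m\in M_\theta$, and $\cC_\theta$ allows us to regard $m$ and $N$ as lying
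in the module of the conjugate scheme. There $\phi+m\notin N$, and by
\eqref{eq:chi} we have $\nabla(\phi+m)=\nabla\chi\in N^2$. So
$\phi+m\mapsto\chi$ extends the identity of $N$ to an isomorphism of modules
$N+\FF(\phi+m)\to N+\FF\chi$. Its image has codimension $r-1$ in $M'$. The rank
cannot be smaller than $r-1$, because $\cC_\theta$ has rank at most one.
\end{proof}

Eliminations do not change the module. So the proposition holds with
$\cD^\pm_\theta$ in place of $\cC_\theta$ whenever these are defined. We can
now state the factorization theorem.

\begin{Th}\label{th:main}
Let $\Phi$ be a transformation of rank $r$ between 7-point schemes $L$ and
$L'$.

\emph{(i)} It is a composition of elementary transformations, over some
extension of $\FF$, if and only if it is canonical. In that case at least $r$
Darboux factors are needed, and $3r$ are sufficient.

\emph{(ii)} If $\Phi$ is canonical and the Laplace sequence of $L$ does not
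terminate, then over some extension
\begin{equation}\label{eq:normal}
\Phi=gT^n\circ(\cL^+)^k\circ\cD^-_{\theta^{(r)}}\circ\dots\circ
\cD^-_{\theta^{(1)}},
\end{equation}
where each $\theta^{(i)}$ solves the scheme produced by the preceding factors.
\end{Th}
\begin{proof}
Elementary transformations are canonical. The Darboux factors have rank at most
one and the others have rank zero. This proves the necessity and the lower
bound.

Let $\Phi$ be canonical. We use induction on $r$, the case $r=0$ being
Theorem~\ref{th:Laplace}. Let $r>0$, and let $N$ be the largest domain.

Suppose first that $w_+\neq0$ or $w_-\ne0$. The generic solution of $M/N$ gives
a solution $\theta\neq0$ of $L$ which vanishes on $N$. By (a), the
corresponding $\cD_\theta^\pm$ is defined, and by
Proposition~\ref{prop:descent} splitting it off lowers the rank. Under the
hypothesis of (ii) we may use $\cD^-_\theta$, and Lemma~\ref{lem:nonterm} shows
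that the hypothesis persists. This proves (ii).

It remains to lower the rank, at the cost of at most three Darboux factors,
when $w_+=w_-=0$. Let $\theta$ and $\theta'$ be the values on $\psi$ and
$\psi'$ of the generic solution of $M+M'$. This solution does not vanish on
$Q_\pm\psi$ or $Q'_\pm\psi'$, so all four transformations $\cD^\pm_\theta$,
$\cD^\pm_{\theta'}$ are defined. By (b), the schemes $\cD^-_\theta L$ and
$\cD^-_{\theta'}L'$ have $w_+\neq0$.

The transformation $\Phi_1=\Phi\circ(\cD^-_\theta)^{-1}$ is defined on
$N\cap M_\theta$, which has codimension $r+1$ in $M'$. If $\Phi_1$ has rank at
most $r$, put $\Phi_2=\Phi_1$. Otherwise $N\cap M_\theta$ is its largest
domain, and $\theta'$ vanishes on it. Proposition~\ref{prop:descent}, applied
to $\Phi_1^{-1}$, then shows that $\Phi_2=\cD^-_{\theta'}\circ\Phi_1$ has rank
at most $r$. The correcting factor $(\cD^-_{\theta'})^{-1}$ has rank at most
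one and starts from a scheme with $w_+\ne0$. By the first case, it is a
composition with at most one Darboux factor.

In both cases $\Phi_2$ starts from $\cD^-_\theta L$, which has $w_+\neq0$. By
the first case again, at most one more Darboux factor brings its rank below
$r$.
\end{proof}

\begin{Rem}\label{rem:example}
Transformations which are not canonical do exist. For $a=b=s=1$ and $F=6$,
\[
L=(1+T_I)(1+T_\II^{-1})(1+T_I^{-1}T_\II)-8,
\]
so $\psi'=\psi+\psi_I$ is an invertible substitution from $L$ to itself. It
multiplies $\la\psi,\psi\ra$ by $2+T_I+T_I^{-1}$, which is not a constant
modulo $L$. Hence it is not a composition of elementary transformations.
\end{Rem}

\subsection{The honeycomb and the square lattices}
The Darboux transformation of the honeycomb scheme in \cite[Section 4.2]{DNS}
is, up to shifts of the unknowns, an elimination followed by a conjugation.
These two operations suffice in general.

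\begin{Cor}\label{cor:hc}
A transformation between two schemes, each of 7-point or honeycomb type, is
canonical if and only if, over some extension, it is a composition of shifts,
gauge transformations, eliminations, conjugations and their inverses.
\end{Cor}
\begin{proof}
All these operations are canonical. In the gauge given by its generic solution,
a honeycomb scheme annihilates constants, so it takes the form
$-\tilde\partial^*\kappa^{-1}\tilde\partial$. It is then the conjugate of the
7-point scheme $-\partial^*\kappa\partial$ with respect to $\theta=1$. This
reduces the statement to Theorem~\ref{th:main}.
\end{proof}

A \emph{5-point scheme} is the operator \eqref{eq:L} with $s=0$ and
$a,b\neq0$. Equations \eqref{eq:CR} then give $\bar\phi=\phi$, and conjugation
is the Darboux transformation $\psi\mapsto\phi$ between 5-point schemes of
\cite{NSD,DGNS}. It is defined for every solution $\theta\ne0$.

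\begin{Th}\label{th:square}
A transformation of rank $r$ between 5-point schemes is canonical if and only
if, over some extension, it is a composition of $r$ Darboux transformations, a
shift and a gauge transformation.
\end{Th}
\begin{proof}
Propositions~\ref{prop:conj} and \ref{prop:descent} hold with the same proofs,
for the square tiling and with $j_3=0$. So we may assume $r=0$.

The stencil has four sides, given by $\lambda_1=n_1+n_2$, $\lambda_2=n_2-n_1$
and $\lambda_{j+2}=-\lambda_j$. Each $\sigma_j(L)$ again has two terms at
adjacent lattice points of its line. Thus Lemma~\ref{lem:ord} and \eqref{eq:d}
hold, with $j+2$ as the opposite side. The proof of Lemma~\ref{lem:peel}, in
which only adjacent and opposite sides now occur, shows that $m\in\FF\psi$ if
its four orders are at most $1$ and three of them are at most $0$. The shifts
realize all pairs $(d_1,d_2)$ with even sum. So we can arrange
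$d_1\in\{0,1\}$ and $d_2=0$. Then $\psi'=g\psi$, and we conclude as in
Theorem~\ref{th:Laplace}.
\end{proof}

\section{Schemes with a generic potential}\label{sec:generic}
Let $\FF_1\subset\FF$ be the subfield generated by all shifts of $a,b,s$. The
potential $F$ is \emph{generic} if the elements $F_n$, $n\in\ZZ^2$, are
algebraically independent over $\FF_1$. This property survives every extension
of $\FF$. In particular, the coefficients of the transformations below may
involve any solutions of any auxiliary equations.

\begin{Lem}\label{lem:irr}
Let $L$ be a 7-point scheme with generic potential. Then all orders of a
nonzero element of $M$ are finite, every nonzero submodule of $M$ is cofinite,
and the Laplace sequence of $L$ does not terminate.
\end{Lem}
\begin{proof}
The subspaces $\{\ord_j\le h\}$ and their intersection commute with extension
of the field. So for the first assertion we may assume that $\FF$ is generated
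by the $F_n$ over $\FF_1$. Let $\ord_j(A\psi)=-\infty$. Repeated use of
Lemma~\ref{lem:ord}(i) gives $A=XL$, where $X=\sum X^{(n)}T^n$ is a formal
series with finitely many terms in each half-plane $\lambda_j\ge h$. Take $n$
such that $F_n$ does not occur in $A$, and differentiate the coefficients with
respect to $F_n$. This gives
\[
X^{(n)}T^n=\frac{\partial X}{\partial F_n}\,L .
\]
No monomial is a multiple of $\sigma_j(L)$, so $X^{(n)}=0$. Therefore $X\in D$
and $A\psi=0$.

Let $M(h)$ be the space of elements with all orders at most $h$. By
Lemmas~\ref{lem:peel} and \ref{lem:ord}(ii), $M(0)=\FF\psi$ and
$\dim M(h)/M(h-1)\le6$. Fix $m\neq0$. For large $h$ and each $j$ there is $n$
such that $\ord_jT^nm=h$, while the other five orders are less than $h$: choose
$\lambda_j(n)=h-\ord_jm$ and $\lambda_{j+1}(n)=\lfloor h/2\rfloor$. Hence
$M(h)\subset Dm+M(h-1)$ for large $h$, and $Dm$ is cofinite.

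All members of the Laplace sequence have the module $M$. If one of them had
$w_\pm=0$, then $M$ would have the proper quotient $D/DQ_\pm$ of infinite
dimension, which has just been excluded.
\end{proof}

\begin{Th}\label{th:generic}
Let $L$ be a 7-point scheme with generic potential. Then every transformation
from $L$ to a 7-point scheme is canonical, and hence has the form
\eqref{eq:normal}.
\end{Th}
\begin{proof}
The idea is to vary the potential at finitely many lattice points and to
compare the effects on the two schemes. The data $L$, $L'$, $\Phi$ involve
finitely many coefficients. So we may assume that $\FF$ is generated by the
shifts of finitely many elements.

\emph{Step 1: a variation with finite support.} The space $\Omega$ of K\"ahler
differentials of $\FF$ over $\FF_1$ is a finitely generated $D$-module. The
differentials $\mathrm dF_n$ are linearly independent, since $F$ is generic and
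the characteristic is zero. Thus $\mathrm dF$ is not a torsion element, and
some homomorphism $\Omega\to\cK$ does not vanish on it. Clearing denominators
on the right, we obtain $\pi:\Omega\to D$ with $\pi(\mathrm dF)\neq0$.

Let $\dot f$ be the coefficient of $T^0$ in $\pi(\mathrm df)$. This is a
derivation of $\FF$ which vanishes on $\FF_1$. For each $f$ it annihilates all
but finitely many of the shifts $f_n$, and it does not annihilate all the
$F_n$.

\emph{Step 2: comparison of the pairings on a subspace.} Represent an operator
$A$ by the infinite matrix whose entry $A(n,k)$ is the coefficient of $T^k$ in
$T^nA$. Products go to products and adjoints to transposes. Every finitely
supported column is the column $k=0$ of a unique operator. The matrix $\dot A$,
differentiated entry by entry, has finitely many nonzero entries.

Let $W$ be the sum of $M$ and $M'$ glued along $\Phi$, so that $M\cap M'=N$.
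Let $z$ be a column of generators of $N$, with defining relations $Rz=0$. Write
$z=A\psi=A'\psi'$. Then $RA=SL$ and $RA'=S'L'$ for some columns $S,S'$ over
$D$. Differentiate these two identities, apply them to the infinite columns
$\bpsi=(\psi_n)$ and $\bpsi'=(\psi'_n)$, and subtract. The terms with $\dot R$
cancel, and we get
\begin{equation}\label{eq:var}
S\dot L\bpsi-S'\dot L'\bpsi'=R(\dot A\bpsi-\dot A'\bpsi').
\end{equation}
Introduce the symmetric tensors
\[
t=\sum_{n,k}\dot L(n,k)\,\psi_n\otimes\psi_k,\qquad
t'=\sum_{n,k}\dot L'(n,k)\,\psi'_n\otimes\psi'_k\qquad
\text{in } W\otimes_\FF W .
\]
For a linear functional $\xi$ on $W$, the contraction $t(\xi)$ equals $B\psi$,
where $B^*$ is the operator whose column $k=0$ is $\dot L\,\xi(\bpsi)$.
Similarly $t'(\xi)=B'\psi'$. Applying $\xi$ to \eqref{eq:var} gives
$SB^*-S'B'^*=RZ$ for a column $Z$ over $D$, that is,
\[
R\,(AL^{-1}B^*-A'L'^{-1}B'^*-Z)=0 .
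\]
Since $N$ is a torsion module, $\Hom_D(N,\cK)=0$, so $R$ is injective on
columns over $\cK$. Taking adjoints, we conclude that
\begin{equation}\label{eq:tt}
\la t'(\xi),x\ra'=\la t(\xi),x\ra\qquad\text{for all } x\in N .
\end{equation}
By \eqref{eq:index}, $t(\xi)=0$ if and only if $t'(\xi)=0$. The image of a
symmetric tensor is the annihilator of its kernel. So $t$ and $t'$ have the
same image $U$. It has finite dimension and lies in $M\cap M'=N$.

This space is not zero. Indeed, $\dot L$ is diagonal and nonzero. Choose $n$ in
its support with $(\lambda_1(n),\lambda_2(n))$ lexicographically largest. For
$j=1,2$ choose a functional $\xi_j$ which equals $1$ on $\psi_n$ and vanishes on
all elements of smaller $\ord_j$. Then
$(\xi_1\otimes\xi_2)(t)=\dot L(n,n)\ne0$.

\emph{Step 3: the pairings are proportional.} Let $P$ be the set of $y\in N$
for which there is an element $uy\in M$ such that
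\[
\la y,x\ra'=\la uy,x\ra\qquad\text{for all }x\in N .
\]
By \eqref{eq:index}, $P$ is a submodule and $u:P\to M$ is an injective
homomorphism. By \eqref{eq:tt}, $U\subset P$ and $uU=U$.
Lemma~\ref{lem:ord}(iii) gives
\[
\ord'_jy+\ord'_{j+3}x=\ord_j(uy)+\ord_{j+3}x .
\]
For nonzero $x,y$ all terms are finite, by Lemma~\ref{lem:irr}. Fixing $y$
shows that each difference $\ord'_i-\ord_i$ is constant on $N\setminus\{0\}$.
Consequently $\ord_j(uy)-\ord_jy$ does not depend on $y$. It is zero, because
$uU=U$ and $\ord_j$ has a maximum on $U$. Thus $u$ preserves all six orders.

By Lemma~\ref{lem:ord}(ii), a nonzero $y\in U$ with the least $\ord_1$ is unique
up to a factor. So $uy=\mu y$ with $0\neq\mu\in\FF$, and
$uT^ny=\mu_nT^ny$. Let $\lambda_j(n)=0$, and choose $f\in\FF$ such that
$y'=T^ny-fy$ has smaller $\ord_j$ than $y$. Then
\[
uy'-\mu y'=(\mu_n-\mu)T^ny
\]
also has smaller order, which forces $\mu_n=\mu$. Taking $n=I$, $j=2$ and
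$n=\II$, $j=3$, we see that $\mu$ is a constant. Hence $u=\mu$ on $Dy$, which
is cofinite by Lemma~\ref{lem:irr}. So $\Phi$ is canonical. The form
\eqref{eq:normal} follows from Lemma~\ref{lem:irr} and
Theorem~\ref{th:main}(ii).
\end{proof}

For the intertwining relations considered in \cite{Shem,Smirnov}, the theorem
takes the following form.

\begin{Cor}\label{cor:local}
Let $L$ and $L'$ be 7-point schemes, and let the potential of $L$ be generic.
If $L'A=BL$ with $A,B\in D$ and $A\notin DL$, then the substitution
$\psi'=A\psi$ is invertible and equals $gT^n\circ(\cL^+)^k$.
\end{Cor}
\begin{proof}
The homomorphism $M'\to M$ given by $\psi'\mapsto A\psi$ has a cofinite image,
by Lemma~\ref{lem:irr}. By Lemma~\ref{lem:ord}(ii), it sends an element with
finite $\ord'_j=h$ to an element of order $h+\ord_j(A\psi)$. So all orders of
an element of the kernel are $-\infty$, and the kernel is zero by
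Lemma~\ref{lem:peel}. We thus have a transformation of rank zero, and
Theorems~\ref{th:generic} and \ref{th:Laplace} apply.
\end{proof}

Novikov and Dynnikov \cite{NovDyn} passed to the triangular lattice because the
usual construction of the Laplace transformation is not available for elliptic
operators on the square lattice. Within the self-adjoint class, substitutions
of higher order do not help either.

\begin{Cor}\label{cor:square}
Every invertible substitution from a 5-point scheme with generic potential to a
5-point scheme is a shift followed by a gauge transformation.
\end{Cor}
\begin{proof}
The first assertion of Lemma~\ref{lem:irr} and the proof of
Theorem~\ref{th:generic}, up to the conclusion that $u$ preserves the orders,
hold without change. Here $N=M=M'$, so $P=M$. The square version of
Lemma~\ref{lem:peel} gives $u\psi=\mu\psi$. Hence $L\mu=fL$ with $f\in\FF$.
Since $F\neq0$, the central coefficients give $f=\mu$, and the others give
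$\mu_I=\mu_\II=\mu$. So the substitution is canonical, and
Theorem~\ref{th:square} applies.
\end{proof}

\begin{Rem}
By composition and Lemma~\ref{lem:nonterm}, Theorem~\ref{th:generic} holds for
every 7-point scheme which is related by a transformation to one with generic
potential. This includes the affine scheme of \cite{DNS}, where $L[1]=0$, if
the shifts of $a,b,s$ are algebraically independent. To see this, adjoin $g$
with independent shifts. The shifts of $g$ and of the three edge coefficients
of $g^{-1}Lg^{-1}$ are algebraically independent. The potential of this scheme
is determined by the condition that $g$ is a solution. Among finitely many of
its shifts, one with the largest value of $2n_1+n_2$ involves $g_{n+I}$, while
the others do not. So the potential is generic.
\end{Rem}

\section{Concluding remarks}
We have shown that the transformations obtained in \cite{DNS} from the Moutard
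system, together with their mirror images, generate exactly the canonical
transformations of the 7-point and honeycomb schemes. For a generic potential
there are no other transformations.

Two questions remain open. We have not classified the special schemes, such as
the one in Remark~\ref{rem:example}, which admit transformations that are not
canonical. Also, our coefficients lie in a field. The ring of all functions on
$\ZZ^2$ has zero divisors, and substitutions whose coefficients vanish on a part
of the lattice are outside this setting.

The induction of Section~\ref{sec:Darboux} rests on planar duality, whereas
Section~\ref{sec:Laplace} uses the shape of the stencil. To treat the other
periodic graphs that can be cut out of the Moutard lattice on $\ZZ^N$, the main
missing step is therefore an analogue of Theorem~\ref{th:Laplace}.

\end{document}
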